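\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\Rem}{\mathcal{R}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\dtv}{\mathrm{d}_{\mathrm{TV}}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}

\title{The optimal error term in the sieve-theoretic Kubilius model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a random integer of sieve dimension $\kappa$ and level of distribution $y^u$. We show that, for large $y$, the largest possible total variation distance between its prime factors up to $y$ and the Kubilius model has order $(\log u)^{2\kappa-\kappa^*}\rho_{2\kappa}(u)$. Here $\rho_{2\kappa}$ is a convolution power of Dickman's function, and $\kappa^*$ is the least $t\ge\kappa$ with $\sin\pi t\le0$. We also prove a slightly less precise bound for all $y$ and $u$. These results sharpen a theorem of Gorodetsky, and extend Tenenbaum's bound from integers to polynomial values.
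\end{abstract}

\section{Introduction and history}
Let $y\ge2$, let $\Pa$ be a set of primes not exceeding $y$, and let $\langle\Pa\rangle$ be the semigroup it generates. We write $\nu_p$ for the $p$-adic valuation and $n_\Pa=\prod_{p\in\Pa}p^{\nu_p(n)}$. Let $g\colon\mathbb N\to[0,1]$ be multiplicative and supported on $\langle\Pa\rangle$, with $g(p^k)$ nonincreasing in $k$ and tending to $0$. The \emph{Kubilius model} attached to $g$ is the random integer
\[N=\prod_{p\in\Pa}p^{G_p},\qquad\text{where the $G_p$ are independent and }\PP(G_p\ge k)=g(p^k).\]
For a random positive integer $A$, one wishes to bound the total variation distance
\begin{equation}\label{eq:tv}
\TV(A):=\dtv\big((\nu_p(A))_{p\in\Pa},(G_p)_{p\in\Pa}\big)=\sum_d\max\{\PP(N=d)-\PP(A_\Pa=d),0\}.
\end{equation}
The available information is a bound, at some level $S$, for the remainder
\[\Rem(A,S):=\sum_{d\le S,\ d\in\langle\Pa\rangle}2^{\omega(d)}|\PP(d\mid A)-g(d)|.\]

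\subsection{The work of Kubilius and Tenenbaum}
In the classical case, $\Pa$ contains all primes up to $y$, $g(d)=1/d$ on $\langle\Pa\rangle$, and $A=N_x$ is uniform on the integers in $[1,x]$. Put $u=\log x/\log y$. Kubilius \cite{Ku} proved $\TV(N_x)\ll e^{-cu}$. The method of Barban and Vinogradov, as worked out by Elliott \cite[Ch.~3]{El}, gives $u^{-u/8}+x^{-1/15}$. Tenenbaum \cite{Te} used complex integration to prove
\begin{equation}\label{eq:ten}
\TV(N_x)\ll_\varepsilon\rho(u)(2+\varepsilon)^u+x^{-1+\varepsilon},
\end{equation}
where $\rho$ is Dickman's function. He also showed that neither $\varepsilon$ can be dropped.

\subsection{The results of Elliott, Ford and Gorodetsky}
Elliott \cite[pp.~129--136]{El} proved a theorem for general $A$, which covers results of U\v zdavinis and Barban on polynomial values. Ford \cite{Fo} obtained a much stronger estimate for shifted primes. The best general result we know of is due to Gorodetsky \cite[Theorem 2.3]{Go}.

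To state it, put $h_d(e)=g(de)/g(d)$ when $g(d)\ne0$, and $V(h)=\prod_{p\in\Pa}(1-h(p))$. Then $\PP(N=d)=g(d)V(h_d)$. The usual condition of dimension $\kappa$ on a multiplicative function $h$ is
\begin{equation}\label{eq:dim}
0\le h(p)<1,\qquad\prod_{a\le p\le b}(1-h(p))^{-1}\le\Big(\frac{\log b}{\log a}\Big)^\kappa\exp\Big(\frac B{\log a}\Big)\quad(2\le a\le b\le y).
\end{equation}
Suppose that $h_d$ satisfies \eqref{eq:dim} whenever $\PP(N=d)>0$, and define $s_d$ by $y^{s_d}=S/d$. Gorodetsky's bound is
\begin{multline}\label{eq:go}
\TV(A)\ll\PP(N>S/y)+\sum_{d\le S/y}\PP(N=d)\,e^{-s_d\log s_d+s_d\log\log\log\max\{s_d,100\}+O(s_d)}\\
+\Rem(A,S)+\sum_{d\le S,\ g(d)\ne0}|\PP(d\mid A)-g(d)|\prod_{p\in\Pa}(1+h_d(p)).
\end{multline}
For the standard choices of $g$, with $S=y^u$ and $y$ not too small, he bounds the first line by $u^{-u}e^{O(u\log\log\log u)}$. He expects this to be qualitatively optimal, but no lower bound is given.

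\subsection{Extremal sequences}
The corresponding extremal problem for the sifting function $\PP(A_\Pa=1)$ is classical; see \cite{HB,Hi}. Rosser's sieve \cite{Iw} is optimal in dimension $1$, by Selberg's parity examples \cite{Se}, and in dimension $1/2$ \cite{IwH}. We are not aware of earlier work on the extremal problem for \eqref{eq:tv}.

\subsection*{Conventions}
Implied constants may depend on $\kappa$ and $B$. We write $\hat w(z)=\int_\RR w(x)e^{-zx}\,dx$, and $\delta_t$ is the unit mass at $t$.

\section{Main result}
For $\kappa>0$, let $\rho_\kappa$ be the $\kappa$-th convolution power of $\rho$. It vanishes on $(-\infty,0]$, equals $s^{\kappa-1}/\Gamma(\kappa)$ on $(0,1]$, and satisfies $s\rho_\kappa(s)=\kappa\int_{s-1}^s\rho_\kappa$. Put
\[\kappa^*=\min\{t\ge\kappa:\sin\pi t\le0\}=\begin{cases}\lceil\kappa\rceil&\text{if $\lceil\kappa\rceil$ is odd},\\ \kappa&\text{if $\lceil\kappa\rceil$ is even}.\end{cases}\]
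Informally, we show that the worst case of $\TV(A)$ at level $y^u$ has order $(\log u)^{2\kappa-\kappa^*}\rho_{2\kappa}(u)$. For integer $\kappa$ the exponent of $\log u$ is $\kappa$. Just to the right of each even integer it drops by $1$. Since
\[\rho_{2\kappa}(u)=\rho(u)(2\kappa+o(1))^u=\Big(\frac{2e\kappa+o(1)}{u\log u}\Big)^u,\]
the true order is smaller than $u^{-u}$ by a factor $(\log u)^{(1+o(1))u}$.

We begin with two applications. Let $Q\in\mathbb Z[t]$ have $\kappa\ge1$ distinct irreducible factors over $\mathbb Q$, and let $\varrho(p)$ be the number of its roots modulo $p$. Fix $p_0$ large in terms of $Q$. In both corollaries $2\le y\le x$ and $u=\log x/\log y$.

\begin{cor}\label{cor:int}
Let $W_p$ be independent Bernoulli variables of mean $\varrho(p)/p$. For every $\varepsilon>0$,
\[\dtv\big((\one_{p\mid Q(N_x)})_{p_0<p\le y},(W_p)_{p_0<p\le y}\big)\ll_{Q,\varepsilon}\rho(u)(2\kappa+\varepsilon)^u+x^{-1+\varepsilon}.\]
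\end{cor}

\begin{cor}\label{cor:prime}
Suppose $Q(0)\neq0$. Let $P_x$ be uniform on the primes up to $x$, and let $\widetilde W_p$ be independent Bernoulli variables of mean $\varrho(p)/(p-1)$. For every $K>0$,
\[\dtv\big((\one_{p\mid Q(P_x)})_{p_0<p\le y},(\widetilde W_p)_{p_0<p\le y}\big)\ll_{Q,K}(\log2u)^\kappa\rho_{2\kappa}(u/2)+(\log x)^{-K}.\]
\end{cor}

In \cite[Corollary 2.5]{Go} the first terms are $u^{-(1-\varepsilon)u}$ and $u^{-(1/2-\varepsilon)u}$. Our proof of Corollary \ref{cor:int} also yields \eqref{eq:ten} in full. Here is the main theorem.

\begin{thm}\label{thm:main}
Let $\kappa,B>0$.
\begin{itemize}
\item[(a)] Suppose that $h_d$ satisfies \eqref{eq:dim} whenever $g(d)\ne0$. If $2\le u\le(\log y)^{1/3}$, then every random positive integer $A$ satisfies
\[\TV(A)\ll(\log u)^{2\kappa-\kappa^*}\rho_{2\kappa}(u)+u^{O(1)}\Rem(A,y^u).\]
\item[(b)] Let $\Pa$ consist of all primes up to $y$. Let $g$ be the restriction to $\langle\Pa\rangle$ of a fixed function with $g(p)<1$ and $\sum_{p\le t}g(p)\log p=\kappa\log t+O(1)$. If $u\ge2$ and $y$ is large enough in terms of $u$ and $g$, then there is an $A$ with
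\[\Rem(A,y^u)=0\qquad\text{and}\qquad\TV(A)\gg_g(\log u)^{2\kappa-\kappa^*}\rho_{2\kappa}(u).\]
\end{itemize}
\end{thm}

\subsection{A variant for all $y$ and $S$}
The next theorem needs only Gorodetsky's hypothesis, and has no restriction on the parameters. Let $N_h$ be the random squarefree element of $\langle\Pa\rangle$ which is divisible by each $p\in\Pa$ independently, with probability $h(p)/(1+h(p))$. Let $M$ be the random integer which, given $N=d$, is distributed as $dN_{h_d}$. If $g$ is completely multiplicative, then $\PP(M=m)$ is proportional to $2^{\omega(m)}g(m)$.

\begin{thm}\label{thm:all}
Let $S\ge1$.
\begin{itemize}
\item[(a)] If $h_d$ satisfies \eqref{eq:dim} whenever $\PP(N=d)>0$, then every $A$ satisfies
\[\TV(A)\le O\big(\PP(M>S/y^2)\big)+\Rem(A,S).\]
\item[(b)] Suppose $g(p^k)=g(p)\eta_p^{k-1}$ for $k\ge1$, where $0\le\eta_p\le g(p)\le1/2$. Then there is an $A$ with $\Rem(A,S)=0$ and $\TV(A)\ge\frac12\PP(M>S)$.
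\end{itemize}
\end{thm}

By \eqref{eq:rankin} below with $\alpha=\log s_d$, part (a) implies \eqref{eq:go} with its last sum deleted. Part (b) covers both completely multiplicative $g$ and $g$ supported on squarefree numbers, provided $g(p)\le1/2$. For these, (a) is optimal up to the factor $y^2$ in the level. We do not remove this factor outside the range of Theorem \ref{thm:main}.

\subsection{Remarks on the proofs}
Following Elliott, Ford and Gorodetsky, we sieve for each value of $A_\Pa$ separately. As in \cite{Go}, we use the one-sided formula \eqref{eq:tv}. Theorem \ref{thm:all}(a) then comes from a modified Rosser sieve.

For Theorem \ref{thm:main}(a) we truncate the M\"obius function smoothly. When $\kappa>1$, estimating the resulting error in absolute value loses a power of $\log u$. Instead we dominate it by another oscillating divisor sum. For typical integers the domination comes from the sign of a derivative of $\rho_\kappa$. For the others it comes from a sum of squares, in the spirit of Selberg's sieve. The second step requires a derivative of even order, and this is how $\kappa^*$ arises. We work with a Poisson process in place of the primes, much as in Arratia's coupling \cite{Ar}.

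The lower bounds are variations on Selberg's parity examples. Sequences with prescribed sieve data were also built by perturbation in \cite{FoB}. The Fourier representation in \S\ref{sec:lower} is standard for smooth sieve weights; see \cite{Po}.

\section{Sieve theory facts}
In what follows $h$ denotes a multiplicative function supported on $\langle\Pa\rangle$. A \emph{minorant} of level $D$ and height $K$ is a real function $\lambda$, supported on the squarefree $e\le D$ in $\langle\Pa\rangle$, such that $|\lambda|\le K$ and $\sum_{e\mid n}\lambda(e)\le\one_{n_\Pa=1}$ for all $n$. A \emph{majorant} satisfies the reverse of the last inequality. The \emph{defect} of $\lambda$ for $h$ is $|1-V(h)^{-1}\sum_e\lambda(e)h(e)|$. The zero function is a minorant of every level, with defect $1$.

\begin{lem}\label{lem:red}
Suppose that for each $d$ with $\PP(N=d)>0$ there is a minorant $\lambda_d$ of level $S/d$ and height $K$, whose defect for $h_d$ is at most $\epsilon_d$. Then $\TV(A)\le\EE\epsilon_N+K\Rem(A,S)$.
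\end{lem}
\begin{proof}
With $e$ running over squarefree elements of $\langle\Pa\rangle$,
\[\PP(A_\Pa=d)\ge\sum_e\lambda_d(e)\PP(de\mid A)\ge(1-\epsilon_d)\PP(N=d)-K\sum_{e\le S/d}|\PP(de\mid A)-g(de)|.\]
Insert this in \eqref{eq:tv}. Each $m$ arises as $de$ at most $2^{\omega(m)}$ times.
\end{proof}

The proof of the next lemma adapts the treatment of the beta sieve in \cite[Ch.~6]{FI}.

\begin{lem}\label{lem:beta}
Let $h$ satisfy \eqref{eq:dim} and let $D\ge y^2$. There are a minorant and a majorant of level $D$ and height $1$ with defect $O(\PP(N_h>D/y^2))$.
\end{lem}
\begin{proof}
Put $\beta=8\kappa+2$. For $e=p_1\cdots p_r\in\langle\Pa\rangle$ with $p_1>\dots>p_r$, write $p_i=y^{t_i}$ and $D/(p_1\cdots p_i)=y^{s_i}$. We test the even indices $i\ge1$ for the minorant, and the odd ones for the majorant. A tested index passes if $s_i\ge\min\{\beta t_i,2\}$. Let $\lambda(e)=\mu(e)$ if all tested indices pass, and $\lambda(e)=0$ otherwise. Passing implies $s_i\ge t_i$, so $\lambda$ has level $D$. Buchstab's identity gives the required inequalities, and shows that the defect is
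\begin{equation}\label{eq:buch}
\sum_eh(e)\prod_{p_r\le p\le y}(1-h(p))^{-1},
\end{equation}
where the sum is over those $e$ whose first failing index is $r$.

For such an $e$, let $j\le r$ be the first index with $s_j<2$, and put $m=r-j$. Then $s_j\ge1$. If $j<i<r$, one of $i-1$ and $i$ is tested and passes, so $t_i\le s_{i-1}/\beta$. Hence $s_{r-1}\ge(1-1/\beta)^m$. The failure at $r$ now gives
\[t_r>\theta_m:=(1-1/\beta)^m/(\beta+1).\]
Let $W_m=\prod_{y^{\theta_m}\le p\le y}(1-h(p))^{-1}$, so that $W_m\ll\theta_m^{-\kappa}$. Fix $m$. The product in \eqref{eq:buch} is at most $W_m$. The sum over $p_{j+1},\dots,p_r$ is at most $(\log W_m)^m/m!\le2^{-m}W_m^2$.

Finally, consider the events that the prime factors $\ge p_j$ of $N_h$ are exactly $p_1,\dots,p_j$. By the minimality of $j$ they are disjoint. Each implies $N_h>D/y^2$ and has probability at least $h(p_1\cdots p_j)/W_m$. So \eqref{eq:buch} is at most $\PP(N_h>D/y^2)\sum_m2^{-m}W_m^4$. The series is $O(1)$, because $(1-1/\beta)^{-4\kappa}\le e^{1/2}$.
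\end{proof}

Condition \eqref{eq:dim} implies $h(p)\le1-e^{-B/\log p}\le B/\log p$ and $\sum_{p\le t}h(p)\log p\ll\log t$. Rankin's trick therefore gives
\begin{equation}\label{eq:rankin}
\PP(N_h>y^s)\le\exp(-\alpha s+O(e^\alpha))\qquad(\alpha\ge0).
\end{equation}

We also need some properties of $\rho_\kappa$. For $a\ge1$ put $r_a(x)=e^{-\gamma\kappa}a^{\kappa-1}\rho_\kappa(x/a)$, where $\gamma$ is Euler's constant. Then
\begin{equation}\label{eq:lap}
\hat r_a(z)=a^\kappa\exp\Big(\kappa\int_0^a(e^{-tz}-1)\frac{dt}t\Big),\qquad|\hat r_a(i\tau)|\asymp(|\tau|+1/a)^{-\kappa}.
\end{equation}
Thus $r_1$ is the density of the sum $D_\kappa$ of the points of a Poisson process of intensity $\kappa\,dt/t$ on $(0,1]$. We write $r_a^{-1}$ for the tempered distribution, supported on $[0,\infty)$, with transform $1/\hat r_a$.

Let $I(\xi)=\int_0^\xi(e^t-1)\,dt/t$. By Smida \cite{Sm}, as $s\to\infty$,
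\begin{equation}\label{eq:smida}
\rho_\kappa(s)\sim(2\pi s)^{-1/2}\exp(\gamma\kappa-s\xi+\kappa I(\xi)),\qquad\text{where }\kappa I'(\xi)=s.
\end{equation}
This $\xi$ minimizes the exponent. It follows that $\kappa\rho_\kappa(s-1)\sim(s\log s)\rho_\kappa(s)$. Differentiating the defining equation gives
\begin{equation}\label{eq:dde}
s\rho_\kappa^{(j+1)}(s)=(\kappa-1-j)\rho_\kappa^{(j)}(s)-\kappa\rho_\kappa^{(j)}(s-1),
\end{equation}
and induction on $j$ then gives
\begin{equation}\label{eq:der}
\rho_\kappa^{(j)}(s)\sim(-\log s)^j\rho_\kappa(s)\qquad(s\to\infty).
\end{equation}

\section{Proof of Theorem \ref{thm:all}}
For (a), apply Lemma \ref{lem:red}. Use the minorant of Lemma \ref{lem:beta} if $d\le S/y^2$, and the zero minorant otherwise. In both cases the defect is $O(\PP(dN_{h_d}>S/y^2))$, and the claim follows.

For (b), all integers below lie in $\langle\Pa\rangle$. Define nonnegative numbers
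\[c_p(0)=1-\frac{2g(p)}{1+\eta_p},\qquad c_p(k)=g(p^k)\frac{1-\eta_p}{1+\eta_p}\quad(k\ge1),\qquad c(m)=\prod_{p\in\Pa}c_p(\nu_p(m)).\]
Since $c_p(k)+c_p(k+1)=\PP(G_p=k)$, we have $\PP(N=d)=\sum_e\mu^2(e)c(de)$. Set
\[\PP(A=d)=\PP(N=d)+(-1)^{\Omega(d)}\sum_{e>S/d}\mu^2(e)c(de)\ge0,\]
where $\Omega(d)=\sum_p\nu_p(d)$. The perturbation is the measure $\sum_{m>S}(-1)^{\Omega(m)}c(m)\sum_{d\mid m}\mu(m/d)\delta_d$. Its inner sum gives mass $\one_{q=m}$ to the multiples of $q$. Hence we have defined a probability distribution, $\Rem(A,S)=0$, and
\[\TV(A)=\frac12\sum_{m>S}2^{\omega(m)}c(m).\]
Now $2^{\omega(m)}c(m)$ is the law of an integer $M^*$ with independent exponents, for which $\PP(p^k\mid M^*)=2g(p^k)/(1+\eta_p)$ when $k\ge1$. The exponents of $M$ are independent too, and $\PP(p^k\mid M)=2g(p^k)/(1+g(p^k)/g(p^{k-1}))$, read as $0$ if $g(p^k)=0$. So $M^*$ stochastically dominates $M$. \qed

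\section{Cancellation in a Poisson sieve}\label{sec:poisson}
Let $L$ be large in terms of $\kappa$. A \emph{configuration} is a finite set $X\subset(1,L]$. One should think of the numbers $L\log p/\log y$ for the primes $p$ dividing an integer. We write $\|X\|$ for the sum of the points, $\mu(X)=(-1)^{\#X}$, $X_{>i}=X\cap(i,L]$ and $X_{\le i}=X\setminus X_{>i}$. Let $\Pi$ and $\Pi^*$ be Poisson processes on $(1,L]$ with intensities $\kappa\,dt/t$ and $\kappa e^t\,dt/t$. Put $Z_i=\exp(\kappa\int_{(i,L]}e^t\,dt/t)$.

A \emph{form} is a function
\[\Theta(X,v)=\sum_{Y\subseteq X}c(Y,v)\qquad(v\in\RR),\]
where $c$ is measurable, $c(Y,v)=0$ for $\|Y\|>v+3$, and $|c(Y,v)|\le e^{O(L)}$ for $v\le e^{2L}$. Its \emph{cost} is $\int_\RR e^v\,\EE\Theta(\Pi,v)\,dv$. The basic example is
\[\Sigma[\beta,w](X,v)=\sum_{Y\subseteq X}\beta(Y)e^{\|Y\|-v}w(\|Y\|-v).\]
By the formula for the factorial moments of a Poisson process,
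\begin{equation}\label{eq:cost}
\Sigma[\beta,w](X_{>i},v)\quad\text{has cost}\quad Z_i\,\EE\beta(\Pi^*_{>i})\int_\RR w.
\end{equation}

Let $k$ be the even one of $\lceil\kappa\rceil-1$ and $\lceil\kappa\rceil$. Thus either $k<\kappa$ and $\kappa^*=k+1$, or $k\ge\kappa=\kappa^*$. Let $\varphi$ be the multiple of $e^{-1/(1-x^2)}\one_{|x|<1}$ with integral $1$. Recall that $\hat\varphi(z)\ll\exp(-c|z|^{1/2})$ for $|\Re z|\le1$. Put
\[f=\varphi^{(k)}*\varphi*\varphi,\qquad\eta=1/24,\qquad\ell_j=e^{3\eta j},\qquad H=\exp((\log L)^2).\]

\begin{proposition}\label{prop:key}
For every integer $i\ge1$ there is a form $\Theta^{(i)}$, depending only on $X_{>i}$ and $v$, which has cost at most $e^{O(\ell_i)}L^{1-\kappa^*}Z_i$ and satisfies $|\Sigma[\mu,f](X_{>i},v)|\le\Theta^{(i)}(X,v)$ for all $X$ and $v$.
\end{proposition}

Let $J$ be the least integer with $\ell_J\ge\log L$. If $\kappa\le1$ or $i\ge J$, the form $\Sigma[1,|f|](X_{>i},v)$ suffices. So for the rest of this section we assume that $\kappa>1$, whence $k\ge2$, and that $i<J$. All configurations and processes are now restricted to $(i,L]$.

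\subsection{The continuous problem}
\begin{lem}\label{lem:model}
Let $\psi=\delta_0+e^{\eta x/2}\one_{x<0}\,dx$ and
\[w=\varphi^{(k)}*\psi+C_0L^{-\kappa^*}e^{x/L}\one_{x<0},\]
where $C_0$ is a large constant. There is a positive function $F$ on $\RR$ such that:
\begin{itemize}
\item[(i)] $F(x+t)\ll e^{\eta|t|/2}F(x)$ for all $x$ and $t$;
\item[(ii)] $r_L*w$, $r_L*\varphi^{(k)}$ and $r_L^{-1}*\varphi^{(k)}$ are all $O(F)$;
\item[(iii)] $r_L*w\ge cF$ on $(-\infty,2H]$, for a constant $c>0$.
\end{itemize}
\end{lem}
\begin{proof}
Write $s=x/L$, and define
\[F_1(x)=L^{\kappa-\kappa^*}\begin{cases}e^s&x\le L,\\ \rho_\kappa(s)/\log2s&x>L,\end{cases}\qquad
F_2(x)=\begin{cases}e^{\eta x/2}&x\le0,\\(1+x)^{\kappa-1-k}&0<x\le L,\\L^{\kappa-1-k}(\log2s)^k\rho_\kappa(s)&x>L.\end{cases}\]
Let $F(x)=(F_1+F_2)(\min\{x,2H\})$. On $(L,2H]$ the logarithmic derivatives are $o(1)$, by \eqref{eq:der}, and (i) follows. We also have $F(x')\ll F(x)$ for $x'\ge x\ge-1$. By \eqref{eq:der} again, the second term of $w$ contributes $\asymp C_0F_1$ to $r_L*w$.

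Let $s_0$ be a large constant. We claim that $b:=r_L*\varphi^{(k)}$ satisfies
\begin{equation}\label{eq:b}
|b|\ll F\one_{[-1,\infty)},\qquad b\ge cF_2\one_{[0,2H]}-O(F_1)\one_{[-1,s_0L]}.
\end{equation}
For $x<-1$ we have $b=0$. For $x\ge s_0L$ the claim follows from \eqref{eq:der}, since $k$ is even. For the remaining range there are two cases.

If $k\ge\kappa$, then $b\ll1$ by Fourier inversion and \eqref{eq:lap}, while $F_2\ll F_1\asymp1$ on $[-1,s_0L]$.

If $k<\kappa$, the distributional derivative $\rho_\kappa^{(k)}$ is a locally integrable function. It is a positive multiple of $s^{\kappa-1-k}$ on $(0,1]$, and it is continuous on $(0,\infty)$ by \eqref{eq:dde}. Hence $0\le b\ll1$ on $[-1,0]$, and $b$ is positive and $\asymp F_2$ on $[0,L-1]$. On $[L-1,s_0L]$ we have $b\ll F_1\asymp F_2$. This proves \eqref{eq:b}.

Now convolve with $\psi$. We have $(F\one_{[-1,\infty)})*\psi\ll F$ and $(F_1\one_{[-1,s_0L]})*\psi\ll F_1$, while $(F_2\one_{[0,2H]})*\psi\gg F_2$ on $(-\infty,2H]$. For large $C_0$ this gives (iii) and the first two bounds in (ii).

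The function $r_L^{-1}*\varphi^{(k)}$ vanishes for $x<-1$. By \eqref{eq:lap}, its Fourier transform and the derivative of that transform have $L^1$ norm $O(1)$. So it is $O(1/(1+|x|))$, which is $O(F)$ on $[-1,s_0L]$.

For larger $x$, write $r_L^{-1}(x)=L^{-\kappa-1}\sigma(x/L)$ with $\sigma=r_1^{-1}$. Differentiating \eqref{eq:lap} gives $s\sigma=-\kappa\,\sigma*\one_{[0,1]}$. Hence $\sigma$ gains one derivative on passing from $(j,\infty)$ to $(j+1,\infty)$, and it is continuous from some point on. Take a unit interval beyond that point, and a constant $C$ with $|\sigma|<C\rho_\kappa$ on it. Comparison with $s\rho_\kappa=\kappa\,\rho_\kappa*\one_{[0,1]}$ shows that there is no first later point where equality holds. Thus $\sigma\ll\rho_\kappa$ for $s\ge s_0-1$, which completes the proof of (ii).
\end{proof}

\subsection{Regular configurations}
For an integer $m$ with $i<m\le\lceil L\rceil$, put
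\[\Delta_m(X)=\sup_{m-1<t\le\min\{m,L\}}\Big|\#(X\cap(m-1,t])-\kappa\int_{m-1}^te^s\frac{ds}s\Big|.\]
For $j\ge i$, call $X$ \emph{$j$-regular} if
\begin{equation}\label{eq:reg}
\Delta_m(X)\le e^{3m/4}\text{ for all }m>j,\qquad\text{and}\qquad\Lambda_j(X):=\sum_{t\in X_{\le j}}e^{-(1-\eta)t}\le\ell_j.
\end{equation}
Let $j_0$ be the larger of $i$ and a large integer constant. For $j\ge j_0$, a $j$-regular configuration has $\Lambda_{j+1}-\Lambda_j\ll e^{\eta j}$, so it is also $(j+1)$-regular.

We have $\EE e^{K\Lambda_j(\Pi^*)}=\exp(O_K(e^{\eta j}))$. This and the maximal form of Bernstein's inequality give, for every $K>0$,
\begin{equation}\label{eq:rare}
\PP(\Lambda_j(\Pi^*)>\ell_j/2)\ll_Ke^{-K\ell_j},\qquad\PP(\Delta_m(\Pi^*)>e^{3m/4}/2)\ll\exp(-ce^{m/2}).
\end{equation}

Let $\beta_{j_0}=1$. For $j_0<j\le J$, let $\beta_j(Y)$ be the indicator of the event that $\Delta_j(Y)>e^{3j/4}$ or $\Lambda_{j-1}(Y)>\ell_{j-1}$. Then $\beta_j(Y)$ depends only on $Y_{\le j}$. Moreover, $\beta_j(X)=1$ if $j$ is the least index $\ge j_0$ for which $X$ is $j$-regular. Put
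\[\pi_j=r_j\one_{[0,\ell_j]},\qquad w_j(x)=(w*\varphi*\varphi*\pi_j)(x+\ell_j),\qquad\Theta_j=\Sigma[\beta_j,w_j].\]
The function $w_j$ is supported on $(-\infty,3]$, and $0\le\int w_j\le C_0j^\kappa L^{1-\kappa^*}$.

\begin{lem}\label{lem:reg}
Let $j_0\le j\le J$, let $X$ be $j$-regular, and suppose that $x:=\|X\|-v\le H$. Then
\[\Theta_j(X,v)\ge\beta_j(X)e^{-O(\ell_j)}e^xF(x)\ge0.\]
Moreover, the values at $(X,v)$ of $\Sigma[1,f]$, of $\Sigma[\mu,f]$ and of $\Theta_{j'}$ for $j_0\le j'<j$ are at most $e^{O(\ell_j)}e^xF(x)$ in modulus.
\end{lem}
\begin{proof}
Let $m^\pm=\sum_{T\subseteq X_{>j}}(\pm1)^{\#T}e^{-\|T\|}\delta_{\|T\|}$. Suppose $\beta(Y)$ depends only on $Y_{\le j}$. Passing from $Y$ to its complement gives, for any function $w'$,
\begin{equation}\label{eq:compl}
e^{-x}\Sigma[\beta,w'](X,v)=\sum_{T\subseteq X_{\le j}}\beta(X\setminus T)e^{-\|T\|}(w'*m^+)(x-\|T\|).
\end{equation}
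The same identity holds for $\beta=\mu$, with $m^-$ in place of $m^+$.

Let $|\Re z|\le\eta$. For $m>j$, compare the sum of $e^{-t(1+z)}$ over $X\cap(m-1,m]$ with the integral of $\kappa e^{-tz}/t$ over $(m-1,\min\{m,L\}]$. By partial summation, and also trivially, their difference is
\[\ll e^{\eta m}\min\{(1+|z|)e^{-m/4},1\}\le(1+|z|)^{1/3}e^{-\eta m}.\]
The sum of $|e^{-2t(1+z)}|$ over the same points is $O(e^{-m/2})$. Therefore
\begin{equation}\label{eq:euler}
\hat m^\pm(z)=\prod_{t\in X_{>j}}(1\pm e^{-t(1+z)})=\Big(\frac{\hat r_L(z)}{\hat r_j(z)}\Big)^{\pm1}\exp\Big(O\big(e^{-\eta j}(1+|z|)^{1/3}\big)\Big).
\end{equation}
In the same strip, \eqref{eq:lap} gives $|\hat r_j(z)|^{\pm1}\le(2+|z|)^{O(1)}\exp(O(e^{\eta j}))$. Also
\[|\hat r_j(z)-\hat\pi_j(z)|\le e^{-\eta\ell_j}\hat r_j(-2\eta)\le\exp(-\eta\ell_j+O(e^{2\eta j})),\]
so that $\hat\pi_j/\hat r_j=1+O(e^{-\eta j}(2+|z|)^{O(1)})$. The decay of $\hat\varphi$ absorbs the growth in $z$ in all these estimates. Inverting on the lines $\Re z=\pm\eta$, we obtain
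\begin{align*}
\varphi*\varphi*\pi_j*m^+&=r_L*(\varphi*\varphi+E),&E(t)&\ll e^{-\eta j-\eta|t|},\\
\varphi*\varphi*m^\pm&=r_L^{\pm1}*E^\pm,&|E^\pm(t)|&\le e^{O(\ell_j)-\eta|t|}.
\end{align*}

Since $j_0$ is large, the first identity and Lemma \ref{lem:model} give $(w_j*m^+)(x')\ge c'F(x'+\ell_j)$ for all $x'\le H$, with $c'>0$. So every term of \eqref{eq:compl} for $\Theta_j$ is nonnegative, and the term $T=\emptyset$ gives the lower bound.

The second identity and Lemma \ref{lem:model} show that $f*m^\pm$ and $w_{j'}*m^+$ are at most $e^{O(\ell_j)}F$ in modulus. By Lemma \ref{lem:model}(i), the sum over $T$ in \eqref{eq:compl} costs a further factor $\ll e^{\Lambda_j(X)}\le e^{\ell_j}$.
\end{proof}

\subsection{Exceptional configurations}
Call the pair $(X,v)$ \emph{exceptional} if $X$ is not $J$-regular or $\|X\|-v>H$. This property is preserved when $v$ decreases.

\begin{lem}\label{lem:square}
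There is a nonnegative form $U$, of cost $O_K(L^{-K}Z_i)$ for every $K$, with the following property. If $(X,v)$ is exceptional, and $\beta(Y)\in[0,2]$ depends only on $Y_{\le J}$ and $\mu(Y)$, then $\Sigma[\beta,f](X,v)\ge-U(X,v)$.
\end{lem}
\begin{proof}
Put $a=\varphi^{(k/2)}$, so that $f=a*a*\varphi$, and put $t_0=L-1$. We start from
\begin{equation}\label{eq:square}
0\le\kappa^{-2}\sum_{Y'\subseteq X}\beta(Y')e^{\|Y'\|-v}\varphi(\|Y'\|+2t_0-v)\Big(\sum_{t\in X\setminus Y'}t\,a(t-t_0)\Big)^2.
\end{equation}

\emph{Off-diagonal terms.} Set $Y=Y'\cup\{t,t'\}$, and note that $\beta(Y)=\beta(Y')$. The terms with a given $Y$ add up to $\beta(Y)e^{\|Y\|-v}$ times
\[\kappa^{-2}\sum_{\substack{t,t'\in Y\\t\ne t'}}te^{-t}\,t'e^{-t'}a(t-t_0)a(t'-t_0)\varphi(\|Y\|-v+2t_0-t-t').\]
Let $n(Y)=\#(Y\cap[L-2,L])$ and
\[\Delta(Y)=\sup_{L-2\le t\le L}\Big|\sum_{s\in Y\cap[L-2,t]}se^{-s}-\kappa(t-L+2)\Big|.\]
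By partial summation in $t$ and $t'$, the preceding expression equals
\[f(\|Y\|-v)+O\big(\epsilon(Y)\one_{|\|Y\|-v|\le3}\big),\qquad\epsilon=\Delta+\Delta^2+L^2e^{-2L}n.\]
Doob's inequality gives $\EE\Delta(\Pi^*)^2\ll Le^{-L}$, and $\EE n(\Pi^*)\ll e^L/L$. By \eqref{eq:cost}, the off-diagonal part of \eqref{eq:square} therefore differs from $\Sigma[\beta,f]$ by at most a nonnegative form of cost $O(e^{-L/3}Z_i)$.

\emph{Diagonal terms.} With $Y=Y'\cup\{t\}$, these contribute
\begin{equation}\label{eq:diag}
\ll L^2e^{-2L}\sum_{Y\subseteq X}n(Y)\one_{|\|Y\|+t_0-v|\le2}.
\end{equation}
This form has cost $O(LZ_i)$, which is too large. However, it involves only sets with $\|Y\|\le v+3-L$. We use the spare level to detect that $(X,v)$ is exceptional.

Call $Y$ \emph{good} if it satisfies \eqref{eq:reg} for $j=J$ with both bounds halved. Let $q=\lfloor\ell_J/2\rfloor$ and $T=X\setminus Y$. Suppose that $(X,v)$ is exceptional and $Y$ is a good set occurring in \eqref{eq:diag}. Then $\|T\|>H$, or $T$ has more than $e^{3m/4}/2$ points in $(m-1,m]$ for some $m>J$, or $\#T_{\le J}>\ell_J/2$. In each case, either $\#T\ge H/L$ or $\#T_{\le2\log H}\ge q$. For exceptional pairs we may therefore multiply the term $Y$ of \eqref{eq:diag} by
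\[\one_{Y\text{ not good}}+\one_{Y\text{ good}}\bigg(\frac LH\#T+\binom{\#T_{\le2\log H}}q\bigg)\ge1.\]

Expand the bracket as a sum over subsets of $T$. These have sum at most $L$, since $q\log H\ll(\log L)^3$. A good $Y$ has $H^{O(1)}$ points up to $2\log H$, and $H^{O(q)}\le e^L$. So the result is again a form.

By \eqref{eq:rare}, $\Pi^*$ fails to be good with probability $O_K(L^{-K})$ for every $K$. By the Cauchy--Schwarz inequality, the sets that are not good contribute an acceptable cost. The good sets contribute
\[\ll LZ_i\Big(\frac{\kappa L\log L}H+\frac{(\kappa\log(2\log H))^q}{q!}\Big)\ll_KL^{-K}Z_i,\]
because $q\asymp\log L$. Let $U$ be the sum of the two error forms.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}
For a large constant $C_1$, put
\[\Theta^*=\Sigma[1,f]+\sum_{j=j_0}^Je^{C_1\ell_j}\Theta_j.\]
Since $\int f=0$, it follows from \eqref{eq:cost} and \eqref{eq:rare} that $\Theta^*$ has cost at most $e^{O(\ell_i)}L^{1-\kappa^*}Z_i$.

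Suppose that $(X,v)$ is not exceptional, and let $j\ge j_0$ be least such that $X$ is $j$-regular. By Lemma \ref{lem:reg}, the terms with index greater than $j$ are nonnegative. Moreover, for a constant $C$ independent of $C_1$,
\[\Theta^*-|\Sigma[\mu,f]|\ge\Big(e^{(C_1-C)\ell_j}-e^{C\ell_j}\big(2+je^{C_1\ell_{j-1}}\big)\Big)e^xF(x).\]
As $\ell_{j-1}=e^{-1/8}\ell_j$, this is nonnegative if $C_1$ is large.

Now suppose that $(X,v)$ is exceptional. Lemma \ref{lem:square} with $\beta=1\pm\mu$ gives $|\Sigma[\mu,f]|\le\Sigma[1,f]+U$. By construction, $w_j\ge\int f(\cdot+s)\,d\psi_j(s)$ for a positive measure $\psi_j$ on $[0,\infty)$ of mass $O(j^\kappa)$. Also $\Sigma[\beta,f(\cdot+s)](X,v)=e^{-s}\Sigma[\beta,f](X,v-s)$. So Lemma \ref{lem:square} gives $\Theta_j\ge-U_j$, where
\[U_j(X,v)=\int e^{-s}U(X,v-s)\,d\psi_j(s).\]

Hence $\Theta^{(i)}=\Theta^*+U+\sum_je^{C_1\ell_j}U_j$ dominates $|\Sigma[\mu,f]|$ everywhere. The cost of $U_j$ is $O(j^\kappa)$ times that of $U$, and $e^{C_1\ell_J}=L^{O(1)}$. So the added terms have negligible cost. \qed

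\section{Proof of Theorem \ref{thm:main}(a)}
We may assume that $u$ is large. Define $L$ by $2\kappa I'(L)=u$, so that $e^L\asymp u\log u$. Define $y_1$ and $t_p$ by
\[\log y_1=\frac{\log y}L\exp\Big(\frac{BL}{\kappa\log y}\Big),\qquad t_p=\frac{\log p}{\log y_1}.\]
Since $u^3\le\log y$, we have $y^u=y_1^{v_0+5}$ with $v_0=uL+O(1)\le e^{2L}$.

Let $C_2$ be a large constant. Let $\mathcal E(v)$ be the supremum, over $h$ satisfying \eqref{eq:dim}, of the least defect of a minorant of level $y_1^{v+5}$ and height $e^{C_2L}$. This function is nonincreasing and at most $1$. By Lemma \ref{lem:red},
\begin{equation}\label{eq:start}
\TV(A)\le\EE\,\mathcal E\Big(v_0-\frac{\log N}{\log y_1}\Big)+u^{O(1)}\Rem(A,y^u).
\end{equation}
We first prove that
\begin{equation}\label{eq:E}
\int_{-\infty}^{v_0}e^v\mathcal E(v)\,dv\ll L^{2\kappa+1-\kappa^*}e^{\kappa I(L)}.
\end{equation}

\subsection{From primes to configurations}\label{sec:embed}
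Let $h$ satisfy \eqref{eq:dim}. To the primes $p>y_1$ of $\Pa$, taken in increasing order, we attach disjoint intervals $I_p=(a_p,b_p]$. Here $a_p$ is the larger of $t_p$ and the previous right endpoint, and $(b_p/a_p)^\kappa=(1-h(p))^{-1}$. Applying \eqref{eq:dim} from the last $p'\le p$ with $a_{p'}=t_{p'}$, we find
\[b_p\le t_p\exp\big(B/(\kappa\log y_1)\big)\le L.\]

Take independent configurations $X_0$ and $X_p$ as follows. The first is distributed as $\Pi\setminus\bigcup I_p$. Each $X_p$ is distributed as $\Pi\cap I_p$ conditioned to be nonempty, except that $X_p=\{t_p\}$ if $h(p)=0$. Put $X(n)=X_0\cup\bigcup_{p\mid n}X_p$. If the primes divide $n$ independently with probabilities $h(p)$, then $X(n)$ is distributed as $\Pi$.

Given a form $\Theta$, sort the sets $Y\subseteq X(n)$ according to which $X_p$ they meet. This gives $\EE\Theta(X(n),v)=\sum_{e\mid n}\lambda(e)$, where $\lambda$ is supported on squarefree $e\le y_1^{v+3}$. Since $\EE(2^{\#X_p}-1)=(b_p/a_p)^\kappa$, we have
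\[|\lambda(e)|\le\sup_Y|c(Y,v)|\cdot\EE2^{\#X_0}\prod_{p\mid e}(b_p/a_p)^\kappa\le L^\kappa\sup_Y|c(Y,v)|.\]

\subsection{Construction of the minorant}
Let $c_0=\int e^xf(x)\,dx$, which is positive because $k$ is even. Write $\Sigma=\Sigma[\mu,f]/c_0$, and divide the forms $\Theta^{(i)}$ by $c_0$ as well. For $v\ge3$, consider
\[P(X,v)=\int_0^\infty\Sigma(X,v-s)\,ds.\]
We have $P(\emptyset,v)=1$. If $X\ne\emptyset$ and $t=\min X$, then $\Sigma(X,v)=\Sigma(X\setminus\{t\},v)-\Sigma(X\setminus\{t\},v-t)$. Hence $P(X,v)=\int_0^t\Sigma(X\setminus\{t\},v-s)\,ds$. Applying Proposition \ref{prop:key} with $i=\lceil t\rceil$, we get
\[|P(X,v)-\one_{X=\emptyset}|\le\Theta'(X,v):=\sum_{i=2}^{\lceil L\rceil}\int_0^i\sum_{Y\subseteq X\cap(i-1,i]}\Theta^{(i)}(X,v-s-\|Y\|)\,ds.\]
The cost of $\Theta'$ is at most $\sum_ie^{i+O(\ell_i)}L^{1-\kappa^*}Z_{i-1}$. This is $O(L^{1-\kappa^*}Z_1)$, because $Z_{i-1}/Z_1=\exp(-\kappa\int_1^{i-1}e^t\,dt/t)$.

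It remains to sieve by the primes of $\Pa$ up to $y_1$. Let $\vartheta(n)$ be the indicator that $n$ has no such prime factor, and let $V_1=\prod_{p\le y_1}(1-h(p))$. For $s\ge0$, apply Lemma \ref{lem:beta} and \eqref{eq:rankin} with $y_1$ in place of $y$. They give divisor sums $\vartheta_s^-\le\vartheta\le\vartheta_s^+$ of level $y_1^{s+2}$ and height $1$, with means $V_1(1+O(e^{-2s}))$. Then
\[\Big|\vartheta\one_{X=\emptyset}-\int_0^\infty\vartheta_s^+\Sigma(X,v-s)\,ds\Big|\le\int_0^\infty(\vartheta_s^+-\vartheta_s^-)\Theta^{(1)}(X,v-s)\,ds+\vartheta_0^+\Theta'(X,v).\]
Subtract the right-hand side from the integral on the left. Put $X=X(n)$, take expectations, and divide by $\PP(X_0=\emptyset)\ge L^{-\kappa}$. Only $s\le v+3$ contributes. For $3\le v\le v_0$, \S\ref{sec:embed} shows that we obtain a minorant of level $y_1^{v+5}$ and height $e^{O(L)}$. This fixes $C_2$.

Now average over $n$ with independent prime factors of probabilities $h(p)$. Since $V(h)\PP(X_0=\emptyset)=V_1L^{-\kappa}$, we find
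\[\mathcal E(v)\ll L^\kappa\Big(\int_0^\infty e^{-2s}\,\EE\Theta^{(1)}(\Pi,v-s)\,ds+\EE\Theta'(\Pi,v)\Big).\]
Both forms are nonnegative and have cost $O(L^{1-\kappa^*}Z_1)$, and $Z_1\le L^\kappa e^{\kappa I(L)}$. The range $v<3$ contributes $O(1)$. This proves \eqref{eq:E}.

\subsection{Averaging over the model}
The number $h_d(p)$ depends only on $\nu_p(d)$, so $\bar h(p)=\sup_dh_d(p)$ satisfies \eqref{eq:dim}. As $g(p^m)\le\bar h(p)^m$, the variable $G_p$ is stochastically dominated by the geometric variable $\sum_{m\ge1}mP_{p,m}$. Here the $P_{p,m}$ are independent Poisson variables of mean $\bar h(p)^m/m$.

The intervals $I_p$ attached to $\bar h$ show that $\sum_{p>y_1}t_pP_{p,1}$ is dominated by $\|\Pi\|$, and hence by $LD_\kappa$. Let $W$ be the sum of $mt_pP_{p,m}$ over the remaining pairs $(p,m)$. The bounds stated before \eqref{eq:rankin} show that $1-\bar h(p)e^{t_p}\gg1$ for all $p$, and that
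\[\log\EE e^W\ll\sum_{p\le y_1}\bar h(p)t_p+e^{2L}\sum_{p>y_1}\bar h(p)^2\ll1+\frac{e^{2L}L\log L}{\log y}\ll1.\]
Thus $\log N/\log y_1$ is dominated by $LD_\kappa+W$, where $W\ge0$ is independent of $D_\kappa$ and $\EE e^W\ll1$.

We claim that for all real $x$,
\begin{equation}\label{eq:conc}
\PP(x<LD_\kappa\le x+1)\ll\frac{e^{-x+\kappa I(L)}}{L\sqrt u}.
\end{equation}
For $x\ge uL/4$ this follows from \eqref{eq:smida}, on replacing the minimizer $\xi$ by $L$. For $x<uL/4$, Markov's inequality with exponent $L-1/2$ bounds the probability by $e^{-x+\kappa I(L)}$ times
\[\exp\big(u/8-\kappa I(L)+\kappa I(L-1/2)\big)=\exp\big(u/8-(1-e^{-1/2}+o(1))u/2\big)\le e^{-u/20}.\]

We now use the monotonicity of $\mathcal E$, together with \eqref{eq:conc} and \eqref{eq:E}. The expectation in \eqref{eq:start} is
\[\ll\frac{e^{-v_0+\kappa I(L)}}{L\sqrt u}\,\EE e^W\sum_{n\in\mathbb Z,\ n\le v_0}e^n\mathcal E(n)\ll L^{2\kappa-\kappa^*}\frac{e^{-uL+2\kappa I(L)}}{\sqrt u}.\]
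By \eqref{eq:smida}, this is $\asymp(\log u)^{2\kappa-\kappa^*}\rho_{2\kappa}(u)$. \qed

\section{Proof of Theorem \ref{thm:main}(b)}\label{sec:lower}
An example for one value of $u$ serves for all smaller values, so we may assume that $u$ is large. In this section $L=\log u$.

\begin{lem}\label{lem:constr}
There are real Schwartz functions $\phi,\psi$ vanishing on $(-\infty,-1]$, and a finite nonnegative measure $\pi$ with compact support in $(0,\infty)$, such that:
\begin{itemize}
\item[(i)] $\psi(s)=0$ and $\phi(s)+\int e^{-zs}\,d\pi(z)=0$ for $s\ge0$;
\item[(ii)] $|\psi*r_1|\le\phi*r_1^{-1}+O(1)$ on $\RR$;
\item[(iii)] $(\psi*\rho_{2\kappa})(u)\asymp L^{2\kappa-\kappa^*}\rho_{2\kappa}(u)$.
\end{itemize}
\end{lem}
\begin{proof}
For real $a$, let $K_a$ be the distribution supported on $[0,\infty)$ with transform $(1+z)^{-a}$. On $(0,\infty)$ it equals $s^{a-1}e^{-s}/\Gamma(a)$. On the imaginary axis, $\hat r_1(z)=(e^\gamma z)^{-\kappa}\exp(-\kappa\int_1^\infty e^{-tz}\,dt/t)$, and so
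\[\big(e^{\gamma\kappa}(1+z)^\kappa\hat r_1(z)\big)^{\pm1}=1\pm\kappa\frac{1-e^{-z}}{1+z}+O\big((1+|z|)^{-2}\big).\]
Hence $r_1^{\pm1}=e^{\mp\gamma\kappa}K_{\pm\kappa}*(\delta_0+b_\pm)$ with bounded functions $b_\pm$. For (ii) it therefore suffices to arrange that
\begin{equation}\label{eq:goal}
\|\psi*K_\kappa\|_1+\|\phi*K_{-\kappa}\|_1\ll1,\qquad|\psi*K_\kappa|\le\phi*K_{-\kappa}+O(1).
\end{equation}

Let $\chi_j(s)=L\tilde\chi_j(Ls)$ for $j=1,2$, where the $\tilde\chi_j\ge0$ are fixed smooth functions. We take $\tilde\chi_1$ supported on $[-3,-2]$ with integral $1$. We take $\tilde\chi_2$ supported on $[-5,-1/2]$ and equal to $1$ on $[-4,-1]$.

For $a>0$, the function $q_a=L^{-a}K_{-a}*\chi_1$ vanishes for $s<-3/L$, and is $O(L)$ by Fourier inversion. For $s\ge-1/L$ it equals $1/\Gamma(-a)$ times a positive quantity $\asymp L(2+Ls)^{-a-1}e^{-s}$. In particular $\|q_a\|_1\ll_a1$. Fix an even integer $m\ge2\kappa$. For a suitable real constant $C'$,
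\begin{equation}\label{eq:q}
|q_{m-\kappa}|\le C'q_\kappa+O(L)\one_{[-3/L,-1/L]}.
\end{equation}
Indeed, if $\kappa$ is an integer we may take $C'=0$. Otherwise we take $C'$ large, with the sign of $\Gamma(-\kappa)$. Put
\[\psi=L^{2\kappa-\kappa^*-m}(1+d/ds)^m\chi_1,\qquad\text{so that}\qquad\psi*K_\kappa=L^{\kappa-\kappa^*}q_{m-\kappa}.\]
Then (iii) follows from \eqref{eq:der}, on moving the derivatives onto $\rho_{2\kappa}$.

We must still cover the last term of \eqref{eq:q}. By the definition of $\kappa^*$, the number $c=-\sin(\pi\kappa^*)/\pi$ is nonnegative. The function
\[K_{\kappa^*}(s)+c\int_1^\infty e^{-(1+z)s}z^{-\kappa^*}\,dz\qquad(s>0)\]
extends to an entire function. This is clear if $\kappa^*$ is an integer. Otherwise it follows from the reflection formula, since $\int_1^\infty e^{-zs}z^{-\kappa^*}dz-\Gamma(1-\kappa^*)s^{\kappa^*-1}$ is entire. Multiplying by a cutoff, we get a fixed Schwartz function $\tilde K$ which agrees with this function for $s>0$ and vanishes for $s\le-1/2$.

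Let $\phi_0=(K_{\kappa^*}-\tilde K)*\chi_2$. Then $\phi_0*K_{-\kappa}$ differs from $K_{\kappa^*-\kappa}*\chi_2$ by a function whose $L^1$ and $L^\infty$ norms are $O(1)$. The function $K_{\kappa^*-\kappa}*\chi_2$ is nonnegative, has integral $O(1)$, and is $\gg L^{1+\kappa-\kappa^*}$ on $[-3/L,-1/L]$. By \eqref{eq:q}, the function
\[\phi=C'L^{-\kappa^*}\chi_1+C''\phi_0\]
satisfies \eqref{eq:goal} if $C''$ is a large positive constant.

For $s\ge0$ we have $\phi(s)=-\int e^{-zs}\,d\pi(z)$, where $\pi$ has density $C''c(z-1)^{-\kappa^*}\hat\chi_2(-z)\ll e^{-z/(2L)}$ on $[2,\infty)$. To make the support compact, restrict $\pi$ to $[2,Z]$. In exchange, add to $\phi$ the function $\int_Z^\infty e^{-zs}\,d\pi(z)$, multiplied by a smooth cutoff equal to $1$ for $s\ge0$ and to $0$ for $s\le-1/(4L)$. This correction tends to $0$ in Schwartz space as $Z\to\infty$, so \eqref{eq:goal} persists for large $Z$.
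\end{proof}

We now fix $u$ and let $y\to\infty$. Write $t_n=\log n/\log y$. On the squarefree $n\in\langle\Pa\rangle$, define the complex measures
\[m_z^\pm(n)=\prod_{p\mid n}\big(\pm g(p)e^{-zt_p}\big)\prod_{p\le y,\ p\nmid n}\big(1\mp g(p)e^{-zt_p}\big).\]
They give mass $(\pm1)^{\omega(d)}g(d)e^{-zt_d}$ to the multiples of a squarefree $d$. The measure $m_0^+$ is the law of the radical of $N$. Put
\[\sigma^+=\frac1{2\pi}\int_\RR\hat\phi(i\tau)e^{i\tau u}m_{i\tau}^+\,d\tau,\qquad\sigma^-=\prod_{p\le y}\frac{1-g(p)}{1+g(p)}\cdot\frac1{2\pi}\int_\RR\hat\psi(i\tau)e^{i\tau u}m_{i\tau}^-\,d\tau.\]
For a small constant $\epsilon>0$, put
\[\nu^\pm=m_0^++\epsilon\Big(\sigma^++\int e^{-zu}m_{-z}^+\,d\pi(z)\pm\sigma^-\Big).\]
The mass of the multiples of $d$ is $g(d)\phi(u-t_d)$ under $\sigma^+$, and is a multiple of $\psi(u-t_d)$ under $\sigma^-$. By Lemma \ref{lem:constr}(i), both $\nu^\pm$ give mass exactly $g(d)$ to the multiples of each squarefree $d\le y^u$, including $d=1$.

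We check that $\nu^\pm\ge0$. The hypothesis gives $g(p)\ll1/\log p$ and $g(p)<1$. So $m_{-z}^+\ge0$ for all $z$ in the support of $\pi$, once $y$ is large. By M\"obius inversion, $\sigma^\pm(n)=0$ for $n>y^{u+1}$. For $n\le y^{u+1}$, splitting at $t_p=(\log y)^{-1/2}$ shows that $\sum_{p\mid n}g(p)t_p=o(1)$. Also $\sum_{p\le y}g(p)^2t_p=o(1)$. Partial summation now gives
\begin{equation}\label{eq:limit}
\prod_{p\le y,\ p\nmid n}\frac{1\mp g(p)e^{-i\tau t_p}}{1\mp g(p)}\longrightarrow\hat r_1(i\tau)^{\mp1}
\end{equation}
for each $\tau$, uniformly in such $n$. The products are bounded by $\exp(O(\sum_pg(p)\min\{1,|\tau|t_p\}))$, which is at most $(2+|\tau|)^{O(1)}$. By dominated convergence,
\begin{align*}
\sigma^+(n)&=m_0^+(n)\big((\phi*r_1^{-1})(u-t_n)+o(1)\big),\\
|\sigma^-(n)|&\le m_0^+(n)\big(|(\psi*r_1)(u-t_n)|+o(1)\big).
\end{align*}
In the second line we dropped the factor $\prod_{p\mid n}(1-g(p))/(1+g(p))\le1$. By Lemma \ref{lem:constr}(ii), the $\nu^\pm$ are probability measures for large $y$, with $\epsilon$ independent of $u$.

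Next we test against the M\"obius function. We have $\sum_n\mu(n)m_{i\tau}^-(n)=\prod_{p\le y}(1+2g(p)e^{-i\tau t_p})$. Arguing as for \eqref{eq:limit}, we get
\[\sum_n\mu(n)\sigma^-(n)\longrightarrow e^{-2\gamma\kappa}(\psi*\rho_{2\kappa})(u)\prod_p\frac{(1-g(p))(1+2g(p))}{1+g(p)}.\]
The product is positive, because $\sum_pg(p)^2<\infty$. Since $\nu^+-\nu^-=2\epsilon\sigma^-$, Lemma \ref{lem:constr}(iii) shows that one of $\nu^\pm$ is at distance $\gg_gL^{2\kappa-\kappa^*}\rho_{2\kappa}(u)$ from $m_0^+$.

Sample $n$ from that measure. Give each $p\mid n$ an independent exponent, distributed as $G_p$ conditioned on $G_p\ge1$. The resulting integer $A$ has radical $n$ and satisfies $\Rem(A,y^u)=0$. \qed

\section{Proofs of corollaries}
\subsection{Proof of Corollary \ref{cor:int}}
We may assume that $u$ is large and $\varepsilon$ is small. Let $\Pa$ be the set of primes in $(p_0,y]$, and let $A$ be the product of those that divide $Q(N_x)$. Let $g$ be supported on the squarefree elements of $\langle\Pa\rangle$, with $g(p)=\varrho(p)/p$. The prime ideal theorem gives
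\begin{equation}\label{eq:pit}
\sum_{p_0<p\le t}\frac{\varrho(p)\log p}p=\kappa\log t+c_Q+o(1),
\end{equation}
so every $h_d$ satisfies \eqref{eq:dim}. Moreover, $|\PP(d\mid A)-g(d)|\ll dg(d)/x$ and $\sum_d2^{\omega(d)}g(d)\ll_Q y$.

Apply Theorem \ref{thm:all}(a) with $S=x/y$, and use Rankin's trick on both terms. For $0\le\alpha\le1$ we obtain
\begin{equation}\label{eq:fin}
\TV(A)\ll_Q(x/y^3)^{-\alpha}\exp\Big(2\sum_{p\le y}g(p)(p^\alpha-1)\Big).
\end{equation}
Define $L$ by $2\kappa I'(L)=u$, and take $\alpha=\min\{L/\log y,1-\varepsilon\}$.

Suppose first that $\alpha=L/\log y$. The function $(t^\alpha-1)/\log t$ is increasing, and is $O(u)$ at $t=y$. So \eqref{eq:pit} and partial summation show that the sum in \eqref{eq:fin} is $\kappa I(L)+o(u)$. By \eqref{eq:smida}, the bound becomes $\rho_{2\kappa}(u)e^{o(u)}=\rho(u)(2\kappa+o(1))^u$.

Otherwise $y^{1-\varepsilon}<e^L$. The sum is then $\ll_{Q,\varepsilon}y^{1-\varepsilon}/\log y\ll\min\{y,u\}=o(\log x)$, and the bound is $x^{-1+\varepsilon+o(1)}$. \qed

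\medskip
In the classical case $g(d)=1/d$, the bound \eqref{eq:fin} holds for $\alpha\le1-\varepsilon$ with an extra term $O_\varepsilon(\sum_{p\le y}p^{2\alpha-2})$ in the exponent. This term is $o(u)$ in the first case and $o(\log x)$ in the second. Thus we also recover Tenenbaum's bound \eqref{eq:ten}.

\subsection{Proof of Corollary \ref{cor:prime}}
Define $A$ and $g$ as before, now with $P_x$ in place of $N_x$ and $g(p)=\varrho(p)/(p-1)$. Let $S=x^{1/2}/(\log x)^{K'}$, with $K'$ large in terms of $K$ and $Q$. The Bombieri--Vinogradov theorem, combined in the usual way with the Cauchy--Schwarz and Brun--Titchmarsh inequalities, gives $\Rem(A,S)\ll_{Q,K}(\log x)^{-K-1}$.

The claim is trivial for bounded $u$. For $5\le u\le\log\log x$ we have $\log S/\log y=u/2+o(1/\log u)$, and the claim follows from Theorem \ref{thm:main}(a) and \eqref{eq:der}. At $u=\log\log x$ the resulting bound is $O((\log x)^{-K})$. This also covers larger $u$, since decreasing $y$ cannot increase the distance. \qed

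\end{document}
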